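# Algebraic independence of deformed Apéry-like series over the multiple zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Zhou proved that the deformed Apéry-like series $\mathscr A_{s,n}$ with $s\ge2$ are cyclotomic multiple zeta values of level 3, and ordinary multiple zeta values (MZVs) when $s=2$ or $4$. We prove the converse for their motivic lifts. More generally, we show that these lifts generate a polynomial ring, with explicit free generators, over the periods of mixed Tate motives over $\mathbb Z$. We extend this to series with an algebraic argument $z$, and list all $(z,s,n)$ that give a motivic MZV. For the numbers themselves we prove a reciprocity law, a closed formula for $\mathscr A_{4,n}$, and a further infinite family of MZV evaluations.

## 1. Introduction

Put $g(x)=\Gamma(1+x)^2/\Gamma(1+2x)=\binom{2x}{x}^{-1}$. For $0<|z|<4$, $s\ge1$ and $n\ge0$, define
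$$F_s(x)=\sum_{j\ge1}z^j\frac{g(j+x)}{(j+x)^s},\qquad \mathscr A_{s,n}(z)=F_s^{(n)}(0),\qquad \mathscr A_{s,n}=\mathscr A_{s,n}(1).$$
Let $\mathfrak Z_m(N)$ be the $\mathbb Q$-span of the cyclotomic MZVs of weight $m$ and level $N$.

### Known results

Sun and Zhou [SZ, Theorems 1.1–1.3] proved
$$\mathscr A_{1,n}\in i\sqrt3\,\mathfrak Z_{n+1}(3),\qquad \mathscr A_{s,n}\in\mathfrak Z_{s+n}(3)\ \ (s\ge2),\qquad \mathscr A_{4,n}\in\mathfrak Z_{n+4}(1).$$
Hou and Sun [HS, Theorems 1.3, 1.4] proved $\mathscr A_{2,n}\in\mathfrak Z_{n+2}(1)$ and $\mathscr A_{3,n}(-1)\in\mathfrak Z_{n+3}(1)$. (To get the latter from their statement, remove their factor $e^{\pi ix}$ and take real parts.)

Patel [P] evaluated $\mathscr A_{4,n}$ for $n\le5$ by WZ certificates. Zhou [Z] proved descent conjectures of Au and Broadhurst, and in §4 of that paper gave generalizations of the descent of $\mathscr A_{4,n}$. Bachmann [Ba] proved a related descent for shifted log-sine integrals.

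These results say that certain numbers descend to a lower level. I know of no earlier converse or independence theorem for the family $\mathscr A_{s,n}$.

### New results

Let $z$ be algebraic. Choose $w$ with $z=2-w-w^{-1}$, and put $\eta=(w-1)/(w+1)$.

For a number field $k\subset\mathbb C$, let $\mathcal P_k$ be the ring of motivic periods of mixed Tate motives over $k$ that are unramified outside $\mathcal S$. Here $\mathcal S$ is any finite set of rational primes for which $z$ is an $\mathcal S$-unit. This ring contains the algebra $\mathcal H$ of motivic MZVs.

In §3 we define motivic lifts $\mathfrak a_{s,n}\in\mathcal P_{\mathbb Q(w)}$. Their periods are $\mathscr A_{s,n}(z)$ for $s\ge2$, and $-\eta^{-1}\mathscr A_{1,n}(z)$ for $s=1$. Put
$$X(z)=\begin{cases}\{2,4\}&\text{if } z=1,\\ \{3\}&\text{if } z=-1,\\ \{2\}&\text{if } z=4\sin^2(\pi\rho)\ne1,\ \rho\in\mathbb Q,\\ \varnothing&\text{otherwise.}\end{cases}$$

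**Theorem 1.** *Let $k$ be a number field with $z\in k$ and $w\notin k$.*

*(i) For $s\ge2$ and $n\ge0$, we have $\mathfrak a_{s,n}\in\mathcal P_k$ if and only if $s\in X(z)$.*

*(ii) The $\mathcal P_k$-algebra generated by all the $\mathfrak a_{s,n}$ is a polynomial ring, freely generated by*
$$\mathfrak a_{1,n}\quad\big(n+2\notin X(z)\big)\qquad\text{and}\qquad \mathfrak a_{s,n}\quad\big(n+2<s,\ \ s\notin X(z),\ \ n+2\notin X(z)\big).$$

The hypothesis $w\notin k$ is necessary, since otherwise every $\mathfrak a_{s,n}$ lies in $\mathcal P_k$.

**Theorem 2.** *Let $z$ be any algebraic number with $0<|z|<4$, and let $s\ge2$, $n\ge0$. Then $\mathfrak a_{s,n}\notin\mathcal H$ outside the following cases:*

- *$(z,s)=(1,2)$, $(1,4)$ or $(-1,3)$;*
- *$(s,n)=(2,0)$ and $z=4\sin^2(\pi\rho)$ with $\rho\in\mathbb Q$.*

In all the listed cases $\mathscr A_{s,n}(z)\in\mathfrak Z_{s+n}(1)$. This follows from the results above and from the classical formula $\mathscr A_{2,0}(z)=2\arcsin^2(\sqrt z/2)$. So the list is exact.

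**Corollary 3.** *Let $z=1$.*

*(a) If $s\ge3$, $s\neq4$ and $3\nmid N$, then no $\mathfrak a_{s,n}$ is a combination of motivic cyclotomic MZVs of level $N$.*

*(b) A finite sum $\sum_{s\ge2,\,n\ge0}c_{s,n}\mathfrak a_{s,n}$ with $c_{s,n}\in\mathcal P_{\mathbb Q}$ lies in $\mathcal P_{\mathbb Q}$ if and only if, for every $s\notin\{2,4\}$,*
$$c_{s,n}=0\quad(n\ne0,2)\qquad\text{and}\qquad c_{s,0}=-\tfrac83\zeta^{\mathfrak m}(2)\,c_{s,2}.$$

These three statements about motivic lifts are unconditional. Passing to the corresponding non-membership and independence statements for numbers uses Grothendieck's period conjecture, that is, injectivity of the period map. Under that conjecture, for example, neither series $\sum_j(\pm1)^jj^{-s}\binom{2j}{j}^{-1}$ is a combination of MZVs for any $s\ge5$.

The next theorem concerns the numbers themselves and uses no conjecture. Let $\omega_0=dt/t$ and $\omega_1=dt/(1-t)$. For a binary word $W=\epsilon_1\cdots\epsilon_d$ with $\epsilon_1=0$ and $\epsilon_d=1$, put
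$$\zeta_n(W)=\sum_{i+j=n}\int_{1>t_1>\dots>t_d>0}\frac{(-\log(1-t_1))^i}{i!}\,\frac{(-\log t_d)^j}{j!}\,\omega_{\epsilon_1}(t_1)\cdots\omega_{\epsilon_d}(t_d).$$
The two logarithmic factors are the iterated integrals $\int_0^{t_1}\omega_1^i$ and $\int_{t_d}^1\omega_0^j$. Ordering all the variables therefore writes $\zeta_n(W)$ as an explicit sum of convergent MZVs of weight $d+n$.

**Theorem 4.** *Let $Z(x,y)=\sum_{s\ge2}(-y)^{s-2}F_s(x)$.*

*(a) For $0<|z|<4$ and small $x,y$,*
$$g(y)Z(x,y)+g(x)Z(y,x)=\frac{4-z}{z}F_1(x)F_1(y).$$

*(b) We have*
$$\mathscr A_{2,n}=\frac{(-1)^nn!}{3}\zeta_n(01),\qquad \mathscr A_{4,n}=\frac{(-1)^nn!}{9}\big(4\zeta_n(0001)-2\zeta_n(0011)+\zeta_n(0101)\big).$$

*(c) For every $s\ge2$, we have $\mathscr A_{s,2}-\frac{4\pi^2}{9}\mathscr A_{s,0}\in\mathfrak Z_{s+2}(1)$. Explicitly, with $z=1$,*
$$\sum_{s\ge2}(-y)^{s-2}\Big(\mathscr A_{s,2}-\frac{4\pi^2}{9}\mathscr A_{s,0}\Big)=\frac1{g(y)}\Big(\frac{7\pi^2}{9}F_2(y)-2F_4(y)\Big).$$

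By Corollary 3(b), parts (b) and (c) account for all motivic linear descents among the $\mathscr A_{s,n}$ with $s\ge2$.

The main new results are Theorems 1 and 2 and Corollary 3. I have not been able to compare Theorem 4 in detail with [Z, §4], so some overlap there is possible.

**Sources of the methods.** The variable $w$ and the log-sine method are classical for inverse binomial sums [BBK, DK]. The proof of Theorem 4(b) uses Akhilesh's double-tail recurrences [A], with a real parameter in place of an integer. The motivic framework is that of Deligne–Goncharov [DG] and Brown [Br]. Its use for descent follows Glanois [G]. The two differential forms used below, and their symmetry, also appear in [Ba].

## 2. Analytic identities

**Lemma 5.** *If $z$ is real, then $\mathscr A_{s,n}(z)$ is nonzero and has the sign of $(-1)^nz$. If $z$ is not real, then $\mathscr A_{s,n}(z)$ is not real.*

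*Proof.* We have $g(v)/v=\frac12\int_0^1(t(1-t))^{v-1}dt$ and $1/v=\int_0^1t^{v-1}dt$. Hence $g(v)/v^s=\int u^v\,d\mu(u)$ for a nonzero positive measure $\mu$ on $(0,\frac14]$. It follows that
$$\mathscr A_{s,n}(z)=\int\frac{zu}{1-zu}\log^nu\,d\mu(u).$$
This proves the first claim. For the second, use $\operatorname{Im}\frac{zu}{1-zu}=\frac{u\operatorname{Im}z}{|1-zu|^2}$. ∎

On $\mathbb P^1\smallsetminus\{0,1,\infty\}$, with coordinate $\xi$, put
$$\alpha=d\log(2-\xi-\xi^{-1})=\frac{2\,d\xi}{\xi-1}-\frac{d\xi}{\xi},\qquad \beta=\frac{d\xi}{\xi}.$$
Let $\xi(r)$, $0\le r\le1$, be the continuous path from $1$ to $w$ on which $2-\xi-\xi^{-1}=rz$. Put $\eta(r)=(\xi(r)-1)/(\xi(r)+1)$. Then $\eta(1)=\eta$, and along the path
$$\alpha=\frac{dr}r,\qquad \beta=\eta(r)\frac{dr}r,\qquad \eta(r)^2=\frac{rz}{rz-4}.$$
For small $x,y$, define
$$\ell(x)=\int_0^1r^x\beta,\qquad J(x,y)=\int_{0<r_1<r_2<1}r_1^x\,r_2^y\,\beta(r_1)\beta(r_2).$$

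**Lemma 6.** *We have $F_1(x)=-\eta\,g(x)\ell(x)$ and $Z(x,y)=-g(x)J(x,y)$.*

*Proof.* Let $H(r)=\sum_{j\ge1}z^jr^{j+x}g(j+x)/(j+x)$. The identity $(4v-2)g(v)/v=g(v-1)$ gives
$$(4-rz)\,rH'-2H=zr^{1+x}g(x).$$
Since $r\eta'(r)/\eta(r)=2/(4-rz)$, this says that
$$r\frac{d}{dr}\frac{H(r)}{\eta(r)}=-g(x)\,r^x\eta(r).$$
The quotient $H(r)/\eta(r)$ tends to $0$ as $r\to0$. Therefore
$$H(r)=-g(x)\,\eta(r)\int_0^rr_1^x\beta(r_1).$$
Now use $F_1(x)=H(1)$ and $Z(x,y)=\int_0^1r^yH(r)\,dr/r$. ∎

### Proof of Theorem 4

**(a)** Splitting the unit square along its diagonal gives $J(x,y)+J(y,x)=\ell(x)\ell(y)$. Apply Lemma 6.

**(b)** For $x,y>0$ and any nonempty binary word $W=\epsilon_1\cdots\epsilon_d$, put
$$T_W(x,y)=\int_{1>t_1>\dots>t_d>0}(1-t_1)^x\,t_d^y\,\omega_{\epsilon_1}(t_1)\cdots\omega_{\epsilon_d}(t_d).$$
Also put $T_\varnothing(x,y)=\Gamma(1+x)\Gamma(1+y)/\Gamma(1+x+y)$. Integrating out the first or last variable gives, for $x,y>1$ and any word $V$,
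$$T_{V0}(x,y)=\frac{T_V(x,y)}y=T_{V1}(x,y-1)-T_{V1}(x,y),$$
$$T_{1V}(x,y)=\frac{T_V(x,y)}x=T_{0V}(x-1,y)-T_{0V}(x,y).$$

For $v>1$, write $T_W=T_W(v,v)$ and $\nabla T_W=T_W(v-1,v-1)-T_W(v,v)$. The rules above give
$$\nabla T_{0V1}=\frac{T_{0V}+T_{V1}}v+\frac{T_V}{v^2}.$$
The substitution $t\mapsto1-t$ gives $T_{001}=T_{011}$. Consequently
$$\nabla T_{01}=\frac{3g(v)}{v^2},\qquad \nabla T_{0001}=\frac{2g(v)}{v^4}+\frac{T_{001}}v,$$
$$\nabla T_{0011}=\frac{2T_{001}}v+\frac{T_{01}}{v^2},\qquad \nabla T_{0101}=\frac{2T_{01}}{v^2}+\frac{g(v)}{v^4}.$$
Thus $\nabla(4T_{0001}-2T_{0011}+T_{0101})=9g(v)/v^4$.

Sum over $v=x+1,x+2,\dots$, noting that $T_W(v,v)\to0$ as $v\to\infty$. For $z=1$ and $x>0$ this yields
$$3F_2(x)=T_{01}(x,x),\qquad 9F_4(x)=(4T_{0001}-2T_{0011}+T_{0101})(x,x).$$
Differentiate $n$ times and let $x\to0^+$.

**(c)** We have $\mathscr A_{1,0}=\pi/(3\sqrt3)$ and $\mathscr A_{1,2}=4\pi^3/(27\sqrt3)$ [SZ, Table 1]. So the functional $f\mapsto f''(0)-\frac{4\pi^2}9f(0)$ kills $F_1$. Apply it to (a) in the variable $x$, using
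$$g(x)=1-\tfrac{\pi^2}6x^2+O(x^3),\qquad Z(y,x)=F_2(y)-xF_3(y)+x^2F_4(y)+O(x^3).$$
This gives the stated identity. The membership statement follows from (b) and the expansion
$$\log g(x)=\sum_{j\ge2}(-1)^j\frac{2-2^j}{j}\zeta(j)x^j.\tag{1}$$
This completes the proof of Theorem 4. ∎

For example, (c) and the values of $\mathscr A_{2,n}$, $\mathscr A_{4,n}$ for $n\le3$ give
$$\mathscr A_{5,2}-\tfrac{4\pi^2}9\mathscr A_{5,0}=-\tfrac{1423}{36}\zeta(7)+\tfrac{133}{27}\pi^2\zeta(5)+\tfrac{53}{810}\pi^4\zeta(3),$$
in agreement with [SZ, Table 2].

## 3. Motivic lifts

### Standard facts

For a number field $K\subset\mathbb C$, let $\mathcal O_K$ be its ring of $\mathcal S$-integers. Consider the category of mixed Tate motives over $\mathcal O_K$, with its canonical and Betti fibre functors. Its ring of motivic periods $\mathcal P_K$ is a graded $\mathbb Q$-algebra with a homomorphism $\operatorname{per}:\mathcal P_K\to\mathbb C$.

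Let $\mathfrak u_K=\bigoplus_{m\ge1}\mathfrak u_m$ be the graded Lie algebra of the unipotent radical of its Galois group. Elements of $\mathfrak u_m$ act on $\mathcal P_K$ as derivations that lower the weight by $m$. For $K=\mathbb Q$ and $\mathcal S=\varnothing$ we write $\mathcal P_{\mathbb Z}$ and $\mathfrak u_{\mathbb Z}$. Thus $\mathcal H\subset\mathcal P_{\mathbb Z}$.

We use the following facts from [DG, §§1–5] and [Br].

**(M1)** The Lie algebra $\mathfrak u_K$ is free. Its abelianization in degree $m$ is functorially dual to $K_{2m-1}(\mathcal O_K)\otimes\mathbb Q$. In particular $\mathfrak u_1=\operatorname{Hom}(\mathcal O_K^\times,\mathbb Q)$. For $m\ge2$, by Borel's theorem, this $K$-group has dimension $r_2$ if $m$ is even and $r_1+r_2$ if $m$ is odd. Here $r_1,r_2$ count the real and complex places of $K$.

**(M2)** Enlarging $K$ or $\mathcal S$ gives a surjection from the new Lie algebra onto the old one. The old period ring is the subring killed by the kernel. The elements killed by all of $\mathfrak u_K$ form $\mathbb Q[L^{\pm1}]$, where $L$ has weight $1$ and period $2\pi i$.

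**(M3)** For $a\in\mathcal O_K^\times$ and $\tau\in\mathfrak u_m$, we have $\tau\log^{\mathfrak m}a=\tau(a)$, where $\tau(a):=0$ if $m>1$. Likewise $\tau\zeta^{\mathfrak m}(j)$ is rational, and it vanishes if $m\ne j$. For odd $j\ge3$ it is a nonzero linear form on $\mathfrak u_j$. For even $j$ we have $\zeta^{\mathfrak m}(j)\in\mathbb QL^j$.

**(M4)** Suppose $w,1-w\in\mathcal O_K^\times$. The unipotent fundamental group of $\mathbb P^1\smallsetminus\{0,1,\infty\}$ at the tangent vector $\partial/\partial\xi$ at $1$ is a pro-mixed Tate motive over $\mathbb Z$. Its local monodromy is a morphism from $\mathbb Q(1)$. The torsor of paths from this base point to $w$ is a pro-mixed Tate motive over $\mathcal O_K$. These structures are compatible with composition of paths, automorphisms of the curve, and automorphisms of $K$. They are unchanged if the tangent vector is multiplied by $-1$ [DG, §5.4].

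**Lemma 7.** *Let $K/k$ be quadratic, with nontrivial automorphism $c$. Let $\mathfrak u^\pm$ be the eigenspaces of $c$ on $\mathfrak u_K$. Then $\mathfrak u^-$ maps to zero in $\mathfrak u_k$, and $\mathcal P_k$ is exactly the subring of $\mathcal P_K$ killed by $\mathfrak u^-$.*

*Proof.* The first claim holds because $c$ acts trivially on $\mathfrak u_k$. Hence the ideal $\mathfrak n=\mathfrak u^-+[\mathfrak u^-,\mathfrak u^-]$ lies in the kernel of $\mathfrak u_K\to\mathfrak u_k$.

The abelianization of $\mathfrak u_K/\mathfrak n$ in degree $m$ is dual to the $c$-invariants of $K_{2m-1}(\mathcal O_K)\otimes\mathbb Q$. These invariants equal $K_{2m-1}(\mathcal O_k)\otimes\mathbb Q$. So $\mathfrak u_K/\mathfrak n\to\mathfrak u_k$ is an isomorphism on abelianizations. Since its target is free and both algebras are positively graded, it is an isomorphism. Now apply (M2). ∎

### Definition of the lifts

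If $z$ is an $\mathcal S$-unit, so are $w$ and $1-w$, because $w+w^{-1}=2-z$ and $(1-w)^2=-zw$. Join the tangential base point to the path of §2 near $\xi=1$. Let $I^{\mathfrak m}$ denote the motivic iterated integrals along the resulting path, with the first letter nearest the starting point. Words beginning with $\beta$ give convergent integrals. Put
$$\ell^{\mathfrak m}(x)=\sum_{i\ge0}(-x)^iI^{\mathfrak m}(\beta\alpha^i)=\sum_{p\ge1}\ell_px^{p-1},$$
$$J^{\mathfrak m}(x,y)=\sum_{i,j\ge0}(-x)^i(-x-y)^jI^{\mathfrak m}(\beta\alpha^i\beta\alpha^j)=\sum_{p,q\ge1}J_{p,q}x^{p-1}y^{q-1}.$$
Their periods are $\ell(x)$ and $J(x,y)$, since $\alpha=dr/r$ and $r_1^xr_2^y=(r_1/r_2)^xr_2^{x+y}$.

Define $g^{\mathfrak m}$ by (1), with $\zeta^{\mathfrak m}(j)$ in place of $\zeta(j)$. Put
$$E(x)=g^{\mathfrak m}(x)\ell^{\mathfrak m}(x)=\sum_{p\ge1}E_px^{p-1}.$$
The lifts are defined by
$$\mathfrak a_{1,n}=n!\,E_{n+1},\qquad \sum_{s\ge2,\,n\ge0}\mathfrak a_{s,n}\frac{x^n}{n!}(-y)^{s-2}=-g^{\mathfrak m}(x)J^{\mathfrak m}(x,y).\tag{2}$$
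By Lemma 6 they have the periods stated in §1.

The reciprocity law also lifts:
$$J_{p,q}+J_{q,p}=\ell_p\ell_q.\tag{3}$$
To see this, let $U_x=\beta(1+x\alpha)^{-1}$, so that $U_x=\beta-xU_x\alpha$. Let $R$ be the shuffle product of $U_x$ and $U_y$. Sorting by the last letter gives $R=U_x\beta+U_y\beta-(x+y)R\alpha$. Hence $R=U_xU_{x+y}+U_yU_{x+y}$, and applying $I^{\mathfrak m}$ gives (3).

## 4. The Galois action

Let $A,B$ be noncommuting variables dual to $\alpha,\beta$. Let $\Phi\in\mathcal P_K\langle\!\langle A,B\rangle\!\rangle$ be the generating series of $I^{\mathfrak m}$.

In the canonical realization, both loops and paths are group-like series in $A,B$, and composition is multiplication. Every path is a loop times the path $1$. So (M4) gives, for $\tau\in\mathfrak u_m$,
$$\tau\Phi=D_\tau\Phi+\Phi\,\psi_\tau.\tag{4}$$
On the left, $\tau$ acts on the coefficients. On the right, $D_\tau$ is a derivation of degree $m$ of the free Lie algebra on $A,B$ over $\mathbb Q$, and it describes the action on loops. The element $\psi_\tau=\psi^w_\tau$ is a Lie polynomial of degree $m$ over $\mathbb Q$, and it describes the action on the path $1$.

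We record their properties.

- The derivation $D_\tau$ depends only on the image of $\tau$ in $\mathfrak u_{\mathbb Z}$. In particular it vanishes for $m=1,2$.
- The local monodromy at $\xi=1$ is spanned by $A$, so $D_\tau A=0$.
- Since $D_\tau B$ is a Lie polynomial of degree $m+1$, there is $\chi(\tau)\in\mathbb Q$ with
$$D_\tau B=\chi(\tau)(\operatorname{ad}A)^mB+(\text{terms of degree}\ge2\text{ in }B).$$
- For $m=1$ we have $\psi_\tau=\tau(z)A+\tau(w)B$, by (M3).
- The map $\xi\mapsto1/\xi$ fixes $\alpha$ and negates $\beta$. Hence
$$\psi^{1/w}_\tau(A,B)=\psi^w_\tau(A,-B).\tag{5}$$

**Lemma 8.** *Let $\tau\in\mathfrak u_m$.*

*(a) Suppose that $D_\tau=0$ and that $\psi_\tau$ is odd in $B$. Let $\lambda(\tau)(\operatorname{ad}A)^{m-1}B$ be the part of $\psi_\tau$ that is linear in $B$. Then*
$$\tau\ell^{\mathfrak m}(x)=\lambda(\tau)x^{m-1},\qquad \tau J^{\mathfrak m}(x,y)=\lambda(\tau)y^{m-1}\ell^{\mathfrak m}(x).$$

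*(b) If $\psi_\tau$ is even in $B$, then $\tau\ell^{\mathfrak m}(x)=(\chi(\tau)-\tau(z))\,x^m\ell^{\mathfrak m}(x)$.*

*Proof.* Let $\varepsilon_{ij}$ be the $3\times3$ matrix units, and substitute
$$A\mapsto\operatorname{diag}(0,-x,-x-y),\qquad B\mapsto\varepsilon_{12}+\varepsilon_{23}.$$
The first row of the image of $\Phi$ is $(1,\ell^{\mathfrak m}(x),J^{\mathfrak m}(x,y))$. Words with three or more $B$'s map to zero, and
$$(\operatorname{ad}A)^jB\mapsto x^j\varepsilon_{12}+y^j\varepsilon_{23}.$$
Part (a) is now the first row of (4).

For (b), take the $(1,2)$ entry of (4). Only terms linear in $B$ contribute. The term $D_\tau\Phi$ gives $\chi(\tau)x^m\ell^{\mathfrak m}(x)$. In $\Phi\psi_\tau$, only the part $\tau(z)A$ of $\psi_\tau$ contributes, and it gives $-\tau(z)x\ell^{\mathfrak m}(x)$. ∎

**Lemma 9.** *For $\tau\in\mathfrak u_m$, we have $\tau g^{\mathfrak m}(x)=-\chi(\tau)x^mg^{\mathfrak m}(x)$. In particular, $\chi(\tau)=-2\,\tau\zeta^{\mathfrak m}(3)$ when $m=3$.*

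*Proof.* Both sides depend only on the image of $\tau$ in $\mathfrak u_{\mathbb Z}$. So we may take $K=\mathbb Q$ and $\mathcal S=\{2\}$. Both sides vanish for $m=1$.

The proof of Lemma 8 applies equally to the upper half-circle from $1$ to $w=-1$, where $z=4$. By (5), every $\psi^{-1}_\tau$ is even in $B$. The corresponding series $\ell_*^{\mathfrak m}(x)$ has constant term $L/2$, and its period is
$$i\int_0^\pi\sin^{2x}(\theta/2)\,d\theta=\frac{i\pi\,4^{-x}}{g(x)}.$$
Write $\log(2\ell^{\mathfrak m}_*(x)/L)=\sum_jb_jx^j$, and let $j\ge2$. By Lemma 8(b), $\tau b_j=\chi(\tau)$ if $\tau$ has degree $j$, and $\tau b_j=0$ in all other degrees.

Thus $\tau\mapsto\tau b_j$ is a rational linear form that kills brackets. By (M1)–(M3), it follows that $b_j\in\mathbb Q\zeta^{\mathfrak m}(j)+\mathbb QL^j$.

The period map is injective on this space. For even $j$ the space is $\mathbb QL^j$. For odd $j$, the number $\zeta(j)$ is real and $(2\pi i)^j$ is purely imaginary. Comparing periods shows that $b_j$ is the coefficient of $x^j$ in $-\log g^{\mathfrak m}(x)$. The lemma follows. ∎

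Now let $k$ be as in Theorem 1, and put $K=k(w)$. Then $c(w)=1/w$. Transport of structure gives $\psi^{c(w)}_{c\tau}=\psi^w_\tau$. By (5), $\psi_\tau$ is therefore even in $B$ for $\tau\in\mathfrak u^+$ and odd in $B$ for $\tau\in\mathfrak u^-$. Also $D_\tau=0$ for $\tau\in\mathfrak u^-$, by Lemma 7.

Lemmas 8 and 9 now give the following formulas. For $\sigma\in\mathfrak u_m^-$,
$$\sigma\ell_p=\lambda(\sigma)\delta_{p,m},\qquad \sigma J_{p,q}=\lambda(\sigma)\delta_{q,m}\ell_p,\qquad \sigma g^{\mathfrak m}=0.\tag{6}$$
For $\tau\in\mathfrak u_m^+$,
$$\tau\ell^{\mathfrak m}(x)=(\chi(\tau)-\tau(z))x^m\ell^{\mathfrak m}(x),\qquad \tau E(x)=-\tau(z)\,x\,E(x).\tag{7}$$

## 5. The non-vanishing statement

Let $M$ be the set of $m\ge1$ such that $\lambda$ is nonzero on $\mathfrak u_m^-$. By (6) and Lemma 7, $m\in M$ if and only if $\ell_m\notin\mathcal P_k$.

The set $M$ does not depend on $k$ or $\mathcal S$. Indeed, the surjection onto the Lie algebra for $\mathbb Q(w)$ and the smallest allowed $\mathcal S$ commutes with $c$, so it is surjective on the minus parts.

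**Proposition 10.** $M=\{m\ge1:\ m+1\notin X(z)\}$.

*Proof.* We first establish three rules:

1. $1\in M$ if and only if $w$ is not a root of unity.
2. $M+3\subset M$.
3. If $z$ is not a root of unity, then $M+1\subset M$.

Rule 1 holds because $\lambda(\sigma)=\sigma(w)$ in degree $1$, while $\mathfrak u_1^+$ vanishes on $w$.

For $\sigma\in\mathfrak u^-_m$ and $\tau\in\mathfrak u_j^+$, the bracket $[\sigma,\tau]$ lies in $\mathfrak u^-_{m+j}$. By (6) and (7),
$$(\sigma\tau-\tau\sigma)\,\ell^{\mathfrak m}(x)=(\chi(\tau)-\tau(z))\,\lambda(\sigma)\,x^{m+j-1}.$$
Since $\mathfrak u^-$ kills $\zeta^{\mathfrak m}(3)$, some $\tau\in\mathfrak u_3^+$ does not. For this $\tau$, Lemma 9 gives $\chi(\tau)\ne0$, which proves rule 2.

Similarly, $\mathfrak u^-$ kills $\log^{\mathfrak m}z$. If $z$ is not a root of unity, some $\tau\in\mathfrak u_1^+$ therefore has $\tau(z)\neq0$, while $\chi(\tau)=0$. This proves rule 3.

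We will also use the following consequence of (M2):

$(*)$ An element of weight $m$ that is killed by both $\mathfrak u^+$ and $\mathfrak u^-$ has its period in $\mathbb Q(2\pi i)^m$.

**Case 1: neither $z$ nor $w$ is a root of unity.** By rules 1 and 3, $M$ contains every $m\ge1$.

**Case 2: $w$ is a root of unity and $z\ne1$.** Then $z=4\sin^2(\theta/2)$ with $0<\theta<\pi$. Thus $z$ is not a root of unity, and $1\notin M$.

Suppose that $2\notin M$. By (6) and (7), both $\mathfrak u^+$ and $\mathfrak u^-$ then kill $\ell_2+\ell_1\log^{\mathfrak m}z$, where we take the real logarithm. The period of this element is
$$\int_0^1\log(rz)\,\beta=\pm i\int_0^\theta\log\big(4\sin^2(t/2)\big)\,dt=\mp2i\operatorname{Cl}_2(\theta).$$
The Clausen function $\operatorname{Cl}_2$ is positive on $(0,\pi)$, so this contradicts $(*)$. Hence $2\in M$, and rule 3 gives $M=\{m\ge2\}$.

**Case 3: $z$ is a non-real root of unity.** Then $w$ is not a root of unity, so $1\in M$. Since $\chi$ vanishes in degrees $1$ and $2$, formula (7) shows that $\mathfrak u^+$ kills $\ell_2$ and $\ell_3$.

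For $0<r\le1$, the number $\eta(r)^2=rz/(rz-4)$ is never real. So $\eta(r)$ stays in one open quadrant. Hence
$$\operatorname{per}\ell_m=\frac1{(m-1)!}\int_0^1\eta(r)\log^{m-1}r\,\frac{dr}r$$
is neither real nor purely imaginary. By $(*)$, both $2$ and $3$ lie in $M$. Rule 2 then gives every $m\ge1$.

**Case 4: $z=\pm1$.** Take $k=\mathbb Q$ and $\mathcal S=\varnothing$.

For $z=1$ we have $K=\mathbb Q(\sqrt{-3})$. By (M1), $\mathfrak u_1=0$, and $\mathfrak u_3$ is dual to $K_5(K)\otimes\mathbb Q=K_5(\mathbb Q)\otimes\mathbb Q$. Thus $\mathfrak u_3^-=0$, and $1,3\notin M$. In particular $\mathfrak u^-$ kills $E_1=\ell_1$ and $E_3=\ell_3-\zeta^{\mathfrak m}(2)\ell_1$.

For $z=-1$ we have $K=\mathbb Q(\sqrt5)$. Here $\dim\mathfrak u_1=1$ and $K_3(K)\otimes\mathbb Q=0$. Thus $\mathfrak u_2=0$, and $2\notin M$. In particular $\mathfrak u^-$ kills $E_2=\ell_2$.

Let $m\in\{2,4,6\}$ if $z=1$, and let $m\in\{1,3,5\}$ if $z=-1$. We claim that $m\in M$.

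Write $1/g^{\mathfrak m}(x)=\sum_jh_jx^j$. By (1), $h_1=0$, and the elements
$$h_2=\zeta^{\mathfrak m}(2),\qquad h_4=\tfrac12\zeta^{\mathfrak m}(2)^2+\tfrac72\zeta^{\mathfrak m}(4)$$
have positive periods. With $E_p=0$ for $p\le0$, put
$$Q=E_m+h_2E_{m-2}+h_4E_{m-4}=\ell_m-h_3E_{m-3}-h_5E_{m-5}.$$
By (7) and (M3), the first expression shows that $\mathfrak u^+$ kills $Q$. If $m\notin M$, the second shows that $\mathfrak u^-$ kills $Q$. In that case $\operatorname{per}Q\in\mathbb Q(2\pi i)^m$.

On the other hand,
$$\operatorname{per}E_p=-\eta^{-1}\frac{\mathscr A_{1,p-1}(z)}{(p-1)!}.$$
By Lemma 5, the numbers $\mathscr A_{1,p-1}(z)$ with $p\equiv m \pmod 2$ are nonzero and have the same sign. So $\operatorname{per}Q$ is a nonzero real multiple of $\eta^{-1}$.

For $z=1$, the number $\eta$ is purely imaginary and $m$ is even. For $z=-1$, the number $\eta$ is real and $m$ is odd. In both cases $\operatorname{per}Q\notin\mathbb Q(2\pi i)^m$. This proves the claim.

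Rule 2 now gives $M=\{2\}\cup\{m\ge4\}$ for $z=1$, and $M=\{1\}\cup\{m\ge3\}$ for $z=-1$. ∎

This explains the two exceptional values in [SZ]. The minus part of the Lie algebra for $\mathbb Z[e^{\pi i/3}]$ vanishes in degrees $1$ and $3$, and these degrees correspond to $s=2$ and $s=4$.

## 6. Proofs of the main results

### Proof of Theorem 1

**(i)** By (2) and (6), for $\sigma\in\mathfrak u_m^-$ and $s\ge2$,
$$\sigma\,\mathfrak a_{s,n}=(-1)^{s-1}\lambda(\sigma)\,\delta_{m,s-1}\,\mathfrak a_{1,n}.\tag{8}$$
By Lemma 5, $\mathfrak a_{1,n}\ne0$. So Lemma 7 shows that $\mathfrak a_{s,n}\in\mathcal P_k$ if and only if $s-1\notin M$. Now apply Proposition 10.

**(ii)** The series $g^{\mathfrak m}$ is a unit of $\mathcal P_k[[x]]$. So the algebra in question is generated by all the $\ell_p$ and $J_{p,q}$.

By (6) and Lemma 7, $\ell_p\in\mathcal P_k$ for $p\notin M$, and $J_{p,q}\in\mathcal P_k$ for $q\notin M$. Together with (3), this shows that the algebra is generated by
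$$\ell_p\quad(p\in M),\qquad J_{p,q}\quad(p,q\in M,\ p<q).\tag{9}$$

For each $m\in M$, choose $\sigma_m\in\mathfrak u_m^-$ with $\lambda(\sigma_m)=1$. These are $\mathcal P_k$-linear derivations, and $\sigma_m\ell_p=\delta_{m,p}$.

Let $a<b$ be in $M$. By (6), the derivation $\sigma_a\sigma_b-\sigma_b\sigma_a$ sends $J_{a,b}$ to $1$ and kills every other element of (9).

Suppose that a nonzero polynomial over $\mathcal P_k$ vanishes on the elements (9). Choose one of least total degree. Applying $\sigma_a\sigma_b-\sigma_b\sigma_a$ shows that its partial derivative with respect to $J_{a,b}$ also vanishes on them. By minimality, that derivative is the zero polynomial. So no variable $J_{a,b}$ occurs.

Applying each $\sigma_m$ now shows in the same way that no variable $\ell_m$ occurs. The polynomial is therefore a nonzero constant, which is absurd. Hence the elements (9) are algebraically independent over $\mathcal P_k$.

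It remains to change generators. By (2):

- $\mathfrak a_{1,p-1}/(p-1)!$ equals $\ell_p$ plus a $\mathcal P_k$-combination of the $\ell_{p'}$ with $p'<p$;
- $(-1)^q\mathfrak a_{q+1,p-1}/(p-1)!$ equals $J_{p,q}$ plus a $\mathcal P_k$-combination of the $J_{p',q}$ with $p'<p$.

If $p'\notin M$, then $\ell_{p'}\in\mathcal P_k$, and $J_{p',q}\in\mathcal P_k+\mathcal P_k\ell_q$ by (3). The change of generators is thus triangular and invertible. Setting $p=n+1$ and $q=s-1$ gives the list in the theorem. ∎

### Proof of Theorem 2

Suppose that $\mathfrak a_{s,n}\in\mathcal H$. Its period is then real, so $z$ is real by Lemma 5. If $z=\pm1$, apply Theorem 1(i) with $k=\mathbb Q$.

Otherwise $z$ is not a root of unity. Take $K=\mathbb Q(w)$. Every $\tau\in\mathfrak u_1$ kills $\mathcal H$, and (4) becomes
$$\tau\Phi=\Phi\,\big(\tau(z)A+\tau(w)B\big).\tag{10}$$

Suppose first that $w$ is not a root of unity. Choose $\tau\in\mathfrak u_1$ with $\tau(z)\tau(w)\neq0$, and put $d=s+n$. By (10), $\tau^d$ kills the iterated integrals of length less than $d$, and
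$$\tau^dI^{\mathfrak m}(\beta\alpha^i\beta\alpha^j)=\tau(w)^2\tau(z)^{d-2}\qquad(i+j=d-2).$$
Up to an overall sign, $J_{n+1,s-1}$ is a nonempty sum of such integrals with positive coefficients. Hence
$$\tau^d\mathfrak a_{s,n}=\pm n!\,\tau^dJ_{n+1,s-1}\ne0,$$
which is a contradiction.

So $w$ is a root of unity. It is not real, so Theorem 1(i) applies with $k=\mathbb Q(z)$ and gives $s=2$.

Choose $\tau\in\mathfrak u_1$ with $\tau(z)\ne0$. Since $\tau(w)=0$, formula (10) gives $\tau J^{\mathfrak m}(x,0)=-\tau(z)xJ^{\mathfrak m}(x,0)$. For $n\ge1$ it follows that
$$\tau\mathfrak a_{2,n}=-n\,\tau(z)\,\mathfrak a_{2,n-1},$$
which is nonzero by Lemma 5. Hence $n=0$. ∎

### Proof of Corollary 3

**(a)** Take $k=\mathbb Q(e^{2\pi i/N})$, and let $\mathcal S$ be the set of primes dividing $N$. The motivic cyclotomic MZVs of level $N$ lie in $\mathcal P_k$ [DG, §5]. Since $3\nmid N$, we have $w=e^{\pm\pi i/3}\notin k$. Now apply Theorem 1(i).

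**(b)** By (8), Lemma 7 and Proposition 10, the sum lies in $\mathcal P_{\mathbb Q}$ if and only if
$$\sum_nc_{s,n}\mathfrak a_{1,n}=0\qquad\text{for every }s\notin\{2,4\}.$$
By Theorem 1(ii), the $\mathfrak a_{1,n}$ with $n\ne0,2$ are algebraically independent over $\mathcal P_{\mathbb Q}$.

By (7) and Case 4 above, both $\mathfrak u^+$ and $\mathfrak u^-$ kill $\mathfrak a_{1,0}$ and $\mathfrak a_{1,2}$. So these are nonzero rational multiples of $L$ and $L^3$ respectively. The ratio of their periods is $4\pi^2/9$. Hence $\mathfrak a_{1,2}=\frac83\zeta^{\mathfrak m}(2)\,\mathfrak a_{1,0}$, and the stated conditions follow. ∎
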